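\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\operatorname{f.p.}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stable and Unstable Periodic Waves for Log-KdV]{Classification of the Orbitally Stable Periodic Traveling Waves of the Log-KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine which periodic traveling waves of the logarithmic Korteweg-de Vries equation are orbitally stable under perturbations of the same period. The waves that keep one sign and the odd waves are always stable. Among the other waves we find unstable ones, and we show that a single analytic curve separates them from the stable ones. The waves on this curve are classified as well. The results apply to all weak solutions satisfying the energy inequality, so neither uniqueness nor continuous dependence is assumed, and no numerical computation is used. The main tool is a comparison principle for the Hessian of the action.
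\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the orbital stability and instability of the periodic traveling waves of the logarithmic Korteweg-de Vries (log-KdV) equation
\begin{equation}\label{logKDV}
u_t+u_{xxx}+f(u)_x=0,\qquad f(u)=u\log u^2,
\end{equation}
where $u=u(x,t)$ is real-valued. The equation arises in the study of granular chains with Hertzian contacts (see \cite{jp}). A function $u(x,t)=\phi(x-\omega t)$ solves \eqref{logKDV} when
\begin{equation}\label{trav}
-\phi''+\omega\phi-\phi\log\phi^2+A=0
\end{equation}
for some constant $A$. By a \textit{wave} we shall mean a nonconstant periodic solution of \eqref{trav}. Its minimal period is denoted by $L$, and perturbations are taken in the energy space $X=H^1_{per}([0,L])$. With $h(s)=s^2\log s^2$, the quantities formally conserved by the flow are
\[
E(u)=\frac12\int_0^L\big(u_x^2+u^2-h(u)\big)dx,\quad F(u)=\frac12\int_0^Lu^2dx,\quad M(u)=\int_0^Lu\,dx .
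\]

On the line, Carles and Pelinovsky \cite{carles} constructed global weak solutions and proved that the Gaussian solitary wave is stable provided that uniqueness and continuous dependence hold. The periodic problem was taken up by Natali, Pastor and Crist\'ofani \cite{npc}, under the same proviso and for waves without zeros. For $A=0$ they obtained stability for every admissible period. For $A\neq0$ they obtained it when $A$ is small, or when $A>0$ and $\phi>0$, assuming that a certain Jacobian $\det\mathcal D$ does not vanish. In both cases the spectral information on the linearized operator rests on the numerical evaluation of a Floquet constant. Their computations suggest stability for the remaining waves without zeros. Further sufficient conditions for the stability of periodic waves, and an application to a log-KdV system, can be found in \cite{anp} and \cite{cp}. We know of no earlier result on the stability of waves of \eqref{logKDV} that vanish somewhere.

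For equations of KdV type with a smooth nonlinearity, Johnson \cite{johnson}, Bronski, Johnson and Kapitula \cite{bjk}, and Benzoni-Gavage, Mietka and Rodrigues \cite{bmr} gave stability criteria in terms of the signature of a $3\times3$ matrix, the Hessian of the action. Finding this signature is a separate problem, which outside the integrable cases is usually treated by numerics. Stable and unstable families of the modified KdV equation are computed, for instance, in \cite{lp}.

Here we treat all the waves of \eqref{logKDV}. Replacing $\phi$ by $-\phi$ if necessary, assume that $\max\phi+\min\phi\geq0$, and introduce the scale invariant numbers
\begin{equation}\label{zgamma}
z=\frac{\max\phi+\min\phi}{\max\phi-\min\phi}\geq0,\qquad
\gamma=\frac{\phi''(\mbox{trough})}{|\phi''(\mbox{crest})|}.
\end{equation}
The wave changes sign exactly when $z<1$, and it is odd, up to a translation, exactly when $z=0$. Let $z_c$ be the unique root in $(0,1)$ of
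\begin{equation}\label{zc}
\frac12\log\frac{1+z}{1-z}=\frac{2+z}{(1+z)^2}.
\end{equation}
Up to the symmetries of the equation, the waves with $z>0$ fill a region $\{0<\gamma<1,\ z>z_h(\gamma)\}$. Its lower boundary corresponds to figure-eight orbits in the phase plane. Our main result, Theorem \ref{main}, provides an analytic function $z_*$, with $z_h<z_*<z_c$, such that
\[
\begin{array}{ll}
\phi\ \mbox{is orbitally stable}&\mbox{if }\ z=0\ \mbox{ or }\ z>z_*(\gamma),\\[1mm]
\phi\ \mbox{is orbitally unstable}&\mbox{if }\ z_h(\gamma)<z<z_*(\gamma).
\end{array}
\]
A wave with $z=z_*(\gamma)$ is unstable precisely when it is a limit of waves of the same period with $z<z_*(\gamma)$.

In particular, every wave that does not change sign is stable, whatever the values of $\omega$, $A$ and $L$. This contains the stability theorems of \cite{npc} and removes their additional hypotheses. Stability for all periods persists down to $z=z_c\approx0.724$, that is, for troughs as deep as about $-0.16\max\phi$, and it fails for every $z\in(0,z_c)$. There is also a critical period $L_c>0$ such that all waves of period $L$ are stable if and only if $L\leq L_c$. Stability is proved for every weak solution satisfying the energy inequality. Instability is proved by exhibiting data for which every such solution moves away from the wave. We do not prove that these solutions are unique, and we do not need to.

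The proof has two ingredients. The first is spectral. As in \cite{bjk} and \cite{bmr}, the constrained Morse index of the linearized operator is read from a finite matrix of singular integrals. We observe that this matrix increases when the orbit in the phase plane is enlarged, with the turning points and the accelerations at these points kept fixed. We then show that, at fixed $\gamma$, the normalized orbits of \eqref{trav} are nested for $z\leq z_c$. The second ingredient is nonlinear. It follows the energy and virial method of \cite{gss} and \cite{bss} and, on the threshold, the idea from \cite{comech} and \cite{maeda} of using the first nonvanishing derivative of the action. Those theorems cannot be quoted here, since $f'$ is unbounded at the zeros of the wave and no flow is available, so we give the arguments in full.

The plan of the paper is the following. Section 2 concerns weak solutions and the expansion of the energy. In Section 3 we parametrize the waves and carry out the spectral analysis. The classification is stated and proved in Section 4.

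\section{Weak Solutions and Expansion of the Energy}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2_{per}([0,L])$. The latter symbol is also used for duality pairings.

\begin{definition}
An energy solution with initial datum $u_0\in X$ is a distributional solution $u\in L^\infty(\R;X)\cap C(\R;L^2_{per})$ of \eqref{logKDV} such that $u(0)=u_0$ and $E(u(t))\leq E(u_0)$ for all $t\in\R$.
\end{definition}

Such a solution is weakly continuous in $X$ and, by interpolation, continuous in $L^\infty$. The existence part of the next result comes from \cite{carles} and \cite{npc}. We include a short proof.

\begin{proposition}\label{exist}
Every $u_0\in X$ is the initial datum of an energy solution. All energy solutions conserve $M$ and $F$.
\end{proposition}
\begin{proof}
Let $P_N$ be the projection onto the Fourier modes of index at most $N$. By Peano's theorem, the system $u^N_t=\partial_xP_NE'(u^N)$, $u^N(0)=P_Nu_0$, has a solution, and this solution conserves $E$ and $F$. Since $\int h(v)\leq\|v\|_\infty\|v\|^2$, it is global and bounded in $X$, with $u^N_t$ bounded in $H^{-2}_{per}$, uniformly in $N$ and $t$. A subsequence converges locally uniformly in $(x,t)$. The limit solves \eqref{logKDV}, and the energy inequality follows from weak lower semicontinuity.

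For any energy solution, the conservation of $M$ is clear. Moreover, $\frac{d}{dt}F(P_Nu)=\langle f(u),P_Nu_x\rangle$ converges boundedly to $\langle f(u),u_x\rangle=0$.
\end{proof}

For $c\neq0$, the transformation
\begin{equation}\label{sym}
u(x,t)\mapsto c\,u(x-t\log c^2,t)
\end{equation}
preserves energy solutions, because $E(cu)=c^2(E(u)-F(u)\log c^2)$. It maps a wave with parameters $(\omega,A)$ to a wave with parameters $(\omega+\log c^2,cA)$.

Since $f$ satisfies Osgood's condition, the initial-value problem for \eqref{trav} has a unique solution. Hence $\phi'$ and $\phi''$ have no common zero when $\phi$ is a wave. The zeros of $\phi$ thus have order at most two, and $\log\phi^2\in L^2_{per}$. The operator
\[
\cL=-\partial_x^2+\omega-2-\log\phi^2
\]
is therefore self-adjoint, with domain $H^2_{per}$ and form domain $X$, and $\cL\phi'=0$. Put $H=E+\omega F+AM$. Then
\[
H'(\phi+w)=\cL w-N(w),\qquad N(w)=f(\phi+w)-f(\phi)-f'(\phi)w .
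\]
The next lemma replaces the smoothness of the energy.

\begin{lemma}\label{taylor}
Let $\vartheta(r)=\int_0^L\log(1+r/|\phi|)\,dx$. For all $w\in X$,
\[
\|N(w)\|_{L^1}\leq C\|w\|_\infty\vartheta(\|w\|_\infty),
\]
\[
\Big|H(\phi+w)-H(\phi)-\frac12\langle\cL w,w\rangle\Big|\leq C\|w\|_\infty^2\vartheta(\|w\|_\infty).
\]
One has $\vartheta(r)\to0$ as $r\to0$. If the zeros of $\phi$ are simple, then $\vartheta(r)\leq C_\theta r^\theta$ for each $\theta\in(0,1)$, uniformly for waves of the same period in a $C^1$ neighborhood of $\phi$.
\end{lemma}
\begin{proof}
Where $\phi\neq0$, set $r=w/\phi$. Then $N(w)=\phi\,[f(1+r)-2r]$, and $|f(1+r)-2r|\leq C|r|\log(1+|r|)$ for all $r\in\R$. This is the first estimate. The second follows by integrating $H'$ along a segment. Dominated convergence gives $\vartheta(r)\to0$, and the last claim follows from $\vartheta(r)\leq C_\theta r^\theta\int_0^L|\phi|^{-\theta}dx$.
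\end{proof}

\section{Periodic Traveling Waves and Spectral Analysis}

\subsection{Existence and shape of the waves}

By uniqueness, a wave is even about each of its critical points. After a translation and a scaling \eqref{sym}, we may assume that $\phi$ is even and that $\phi'>0$ on $(0,\ell)$, where $\ell=L/2$, with
\[
\phi(0)=a:=z-1,\qquad \phi(\ell)=b:=z+1 .
\]
For the moment $z$ is any real number. A point of $[a,b]$ will be described by any one of the variables
\[
s\in[a,b],\qquad \xi=s-z\in[-1,1],\qquad \lambda=\frac{1+\xi}{2}\in[0,1].
\]
Integrating \eqref{trav}, we get $\phi'^2=R(\phi)$, where $R(s)=-h(s)+(\omega+1)s^2+2As+B$. The conditions $R(a)=R(b)=0$ determine $A$ and $B$. In the notation of divided differences, they give
\begin{equation}\label{kappa}
R=(1-\xi^2)\kappa(\xi),\qquad \kappa=k_z-\omega-1,\qquad k_z(\xi)=h[a,b,z+\xi].
\end{equation}
We set $\kappa_\pm=\kappa(\pm1)$, so that $\phi''(0)=\kappa_-$ and $\phi''(\ell)=-\kappa_+$. The function $k_z$ is $C^1$ on $[-1,1]$ if $|z|\neq1$. If $|z|=1$, it is H\"older continuous of every exponent less than one.

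\begin{proposition}\label{param}
For each $z\in\R$ and $L>0$ there is exactly one wave $\phi_{z,L}$ of minimal period $L$ normalized as above.
\end{proposition}
\begin{proof}
The pair $(z,\omega)$ yields a wave if and only if $\kappa>0$ on $[-1,1]$, that is, $\omega+1<\min k_z$. The period is
\[
L=2\int_{-1}^1\frac{d\xi}{\sqrt{(1-\xi^2)\kappa(\xi)}} .
\]
Thus $\partial_\omega L>0$, and $L\to0$ as $\omega\to-\infty$. For $\omega+1=\min k_z$, the function $R$ has a double zero $s_0$, near which $R\leq C(s-s_0)^2\big|\log|s-s_0|\big|$. The integral then diverges, so $L\to\infty$ by monotone convergence.
\end{proof}

Computing $k_z(1)-k_z(-1)=\frac12\big(h'(a)+h'(b)+h(a)-h(b)\big)$, we find
\[
k_z(1)-k_z(-1)=2\eta,\qquad \eta=\eta(z):=z+(1-z^2)\tau,\qquad \tau:=\frac12\log\Big|\frac{1+z}{1-z}\Big|,
\]
with $\eta(\pm1)=\pm1$. The function $\eta$ is odd, and it is positive for $z>0$. For $z>1$ this holds because $\eta=h[a,a,b,b]$ and $h'''(s)=4/s$. When $z>0$ we therefore have $\gamma=\kappa_-/\kappa_+\in(0,1)$ and
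\begin{equation}\label{K}
\frac{\kappa}{\kappa_+}=\kappa_{\gamma,z}:=\gamma+(1-\gamma)K_z,\qquad K_z(\xi):=\frac{k_z(\xi)-k_z(-1)}{2\eta}.
\end{equation}
Note that $K_z(-1)=0$ and $K_z(1)=1$, and that $2\eta(1-\xi^2)K_z+h(s)$ is a polynomial of degree at most two.

For $0<z<1$ we shall use the identities
\begin{equation}\label{etaid}
\eta'=2-2z\tau,\qquad(1-z^2)\eta''=-2\eta,\qquad(1-z^2)\eta'+2z\eta=2.
\end{equation}
From $k_z'(-1)=\frac18\big(h(b)-h(a)-2h'(a)-2h''(a)\big)$ we also obtain
\begin{equation}\label{slope}
K_z'(-1)=\frac{(1+z)^2\tau-2-z}{4\eta}=\frac{\eta-(1+z)\eta'}{4\eta}.
\end{equation}
The left side of \eqref{zc} is increasing and the right side is decreasing. Hence \eqref{slope} has the sign of $z-z_c$. Moreover $z_c>2/3$, since $\frac12\log5<\frac{24}{25}$.

\begin{lemma}\label{lower}
If $z\geq z_c$, then $K_z>\lambda^2$ on $(-1,1)$. If $0<z<z_c$, then $\min K_z<0$.
\end{lemma}
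\begin{proof}
The second claim follows from \eqref{slope}. For the first, consider $\Psi(s)=2\eta(1-\xi^2)(K_z-\lambda^2)$. It is $C^1$ on $[a,b]$, and both $\Psi$ and $\Psi'$ vanish at $a$ and at $b$. For $s\neq0$,
\[
\Psi'''=-\frac4s+6\eta(1+2\xi),\qquad\Psi''''=\frac4{s^2}+12\eta>0 .
\]
If $z\geq1$, the error formula for Hermite interpolation gives $\Psi>0$ on $(a,b)$.

Let $z_c\leq z<1$. Then $|a|<1/3$ and $\eta\leq2z<2$, so $\Psi'''\geq4/|a|-6\eta>0$ on $[a,0)$. Since $\Psi''(a)=8\eta K_z'(-1)\geq0$, both $\Psi$ and $\Psi'$ are positive on $(a,0]$. On $(0,b)$, the function $\Psi$ exceeds its cubic Hermite interpolant
\[
(1-s/b)^2\big((1+2s/b)\Psi(0)+s\Psi'(0)\big),
\]
which is positive.
\end{proof}

The next lemma is the nesting property mentioned in the introduction.

\begin{lemma}\label{nested}
If $0<z\leq z_c$ and $-1<\xi<1$, then $\partial_zK_z(\xi)>0$.
\end{lemma}
\begin{proof}
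By \eqref{slope} we have $\eta'>0$. Put $r=\eta/\eta'>0$ and
\[
G(s)=2\eta^2(1-\xi^2)\,\partial_zK_z(\xi),
\]
where the derivative is taken at fixed $\xi$. As $K_z(\pm1)$ does not depend on $z$, the function $G$ has double zeros at $a$ and $b$. It differs from $\eta'h-\eta h'$ by a polynomial of degree at most two. Hence
\[
G=W\log s^2+q,\qquad W(s)=s(\eta's-2\eta),\qquad\deg q\leq2 .
\]
It follows that $\Pi:=G'W-GW'=2W^2/s+q'W-qW'$ is a cubic polynomial vanishing at $a$ and $b$. We write
\[
\Pi(s)=2\eta'^2(s-a)(s-b)(s-s_1).
\]

We claim that $s_1>0$. By \eqref{slope} and \eqref{etaid},
\[
G''(a)=8\eta^2\partial_zK_z'(-1)=2\eta'^2\Big(1+z-r+\frac{2r^2}{1-z}\Big).
\]
Also $W(a)=\eta'(1-z)(1-z+2r)$ and $\eta'=2/(1-z^2+2zr)$. The equality $4\eta'^2(s_1-a)=\Pi'(a)=G''(a)W(a)$ now yields
\[
\frac{s_1-a}{1-z}=\frac{\big(1+z-r+\frac{2r^2}{1-z}\big)(1-z+2r)}{1-z^2+2zr}.
\]
The numerator is at least
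\[
(1+z-r)(1-z+2r)+2r^2=1-z^2+r+3zr,
\]
which exceeds the denominator. Since $a=z-1$, the claim follows.

Therefore $\Pi>0$ on $(a,0]$. On $[a,0)$ we have $W>0$ and $(G/W)'=\Pi/W^2$, so $G>0$ on $(a,0)$. In addition, $G(0)=\Pi(0)/(2\eta)>0$. Finally, $G'''=4\eta'/s+4\eta/s^2>0$ on $(0,b]$. Hence $G(s)/(b-s)^2=G[b,b,s]$ is increasing on $[0,b)$, and so it is positive there.
\end{proof}

\begin{corollary}\label{region}
There is a decreasing homeomorphism $z_h:(0,1)\to(0,z_c)$ such that $(z,L)\mapsto(z,\gamma)$ is a bijection from $(0,\infty)^2$ onto $\{0<\gamma<1,\ z>z_h(\gamma)\}$. Moreover, $\min\kappa_{\gamma,z_h(\gamma)}=0$.
\end{corollary}
\begin{proof}
For fixed $z>0$ we have $\gamma=1-2\eta/\kappa_+$, so $\partial_\omega\gamma<0$. The admissible values of $\gamma$ are those for which $\kappa_{\gamma,z}>0$, that is, $\min K_z>-\gamma/(1-\gamma)$. By the two lemmas, the continuous function $z\mapsto\min K_z$ is strictly increasing on $(0,z_c]$ and vanishes for $z\geq z_c$. It tends to $-\infty$ as $z\to0$, because $k_0(0)-k_0(-1)=-1$ and $\eta(0)=0$. We define $z_h(\gamma)$ by $\min K_{z_h}=-\gamma/(1-\gamma)$.
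\end{proof}

\subsection{Spectral properties}

Let $\cP_j$ be the space of polynomials in $\xi$ of degree at most $j$. Let $\kappa$ be any positive function on $[-1,1]$ that is H\"older continuous of exponent greater than $1/2$. For $p\in\cP_2$ and $g=p^2\kappa^{-3/2}$, we define
\begin{equation}\label{B}
\begin{split}
\cB_\kappa(p)&=-\fp\int_{-1}^1\frac{g\,d\xi}{(1-\xi^2)^{3/2}}\\
&:=\lim_{\delta\to0}\Big\{\frac{g(-1)+g(1)}{\sqrt{2\delta}}-\int_{-1+\delta}^{1-\delta}\frac{g\,d\xi}{(1-\xi^2)^{3/2}}\Big\}.
\end{split}
\end{equation}
The only divergent term is a multiple of $\delta^{-1/2}$, so this finite part is unaffected by smooth changes of variable. We have the following \textit{comparison principle}: if $\kappa_1$ and $\kappa_2$ agree at $\xi=\pm1$, then
\begin{equation}\label{comp}
\cB_{\kappa_2}(p)-\cB_{\kappa_1}(p)=\int_{-1}^1\frac{p^2\,\big(\kappa_1^{-3/2}-\kappa_2^{-3/2}\big)}{(1-\xi^2)^{3/2}}\,d\xi .
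\end{equation}
The integral converges, and it is nonnegative when $\kappa_1\leq\kappa_2$.

Since $\cB_\kappa(1-\xi^2)<0$, the formula
\[
\cS_\kappa(\beta)=\max\{\cB_\kappa(p):\ p\in\cP_2,\ (p(-1),p(1))=\beta\}
\]
defines a quadratic form on $\R^2$. The maximizer $p_\beta$ is unique and linear in $\beta$, and $\cB_\kappa$ is the orthogonal sum of $\cS_\kappa$ and a negative form of rank one. Multiplying $\kappa$ by a positive constant multiplies both forms by a positive constant. When $\kappa$ comes from a wave through \eqref{kappa}, we simply write $\cB$ and $\cS$.

\begin{lemma}\label{regular}
For $|z|<1$, the quantities $\omega$, $A$, $\gamma=\kappa_-/\kappa_+$, $M(\phi_{z,L})$, $F(\phi_{z,L})$ and $\cS$ are analytic in $(z,L)$. For $0<z<1$ the map $(z,L)\mapsto(z,\gamma)$ is an analytic diffeomorphism onto its image, and $\phi_{z,L}(x)$ is $C^2$ in $(x,z)$.
\end{lemma}
\begin{proof}
The coefficients $A$ and $B$ of $R$ are analytic in $(z,\omega)$, and so is $\gamma$. Each of $L$, $M$, $F$ and $\cB(p)$ is an integral over $[a,b]$ of a polynomial times $R^{-1/2}$ or $R^{-3/2}$. Split it at $s=0$ and substitute $s=a\sigma$ and $s=b\sigma$. Since $h(b\sigma)=b^2h(\sigma)+\sigma^2h(b)$, the positive function $R(b\sigma)/(1-\sigma)$ depends analytically on $(z,\omega)$ as an element of $C^1([0,1])$. The same holds with $a$ in place of $b$. Integration against $(1-\sigma)^{-1/2}$, and in the finite part sense against $(1-\sigma)^{-3/2}$, is a bounded functional on $C^1([0,1])$. This gives analyticity in $(z,\omega)$. The changes of parameters are justified by $\partial_\omega L>0$ and $\partial_\omega\gamma<0$.

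Away from the zeros of the wave, the last assertion is the smooth dependence of solutions of \eqref{trav} on the data. To pass through a zero we invert $x=\int^\phi R(s)^{-1/2}ds$. The integrand and its derivatives with respect to the parameters are $C^1$ in $s$, so $x$ is $C^2$ in $(\phi,z)$.
\end{proof}

We now relate $\cS$ to the form $\langle\cL v,v\rangle$ on
\[
\Upsilon=\{v\in X:\ \langle v,1\rangle=\langle v,\phi\rangle=0\}.
\]
Up to normalization, $\cB$ is the Hessian of the action. For smooth nonlinearities, and under nondegeneracy conditions, the next theorem amounts to the index formula of \cite{bjk} and \cite{bmr}. The proof below requires neither assumption.

\begin{theorem}\label{reduction}
For any wave, the form $\langle\cL v,v\rangle$ is nonnegative on odd functions, with kernel spanned by $\phi'$. On the even functions in $\Upsilon$, it has the same Morse index and the same nullity as $\cS$.
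\end{theorem}
\begin{proof}
Let $Q(v)=\int_0^\ell\big(v'^2+(\omega-2-\log\phi^2)v^2\big)dx$. Since $\phi'$ is a positive Dirichlet eigenfunction on $(0,\ell)$, we have $Q\geq0$ on $H^1_0(0,\ell)$, with kernel $\R\phi'$. This proves the first claim. It remains to study $Q$ on
\[
Z=\Big\{v\in H^1(0,\ell):\ \int_0^\ell v\,dx=\int_0^\ell v\,\xi\,dx=0\Big\}.
\]
Here and below, functions of $\xi$ are evaluated at $\xi=\phi(x)-z$, and $p'=dp/d\xi$.

For $p\in\cP_2$, let $v_p\in H^2(0,\ell)$ solve $\cL v_p=-p'$ with $v_p(0)=-p(-1)/\kappa_-$ and $v_p'(0)=0$. Then
\begin{equation}\label{wronski}
\phi'v_p'-\phi''v_p=p,
\end{equation}
because both sides agree at $x=0$ and have the same derivative. In particular, $v_p(\ell)=p(1)/\kappa_+$. We claim that
\begin{equation}\label{claimB}
Q(v_p)+2\int_0^\ell p'v_p\,dx=\cB(p).
\end{equation}
Restrict the integrals on the left to the interval where $|\xi|\leq1-\delta$. Integrating by parts and using \eqref{wronski}, we see that their sum equals
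\[
\Big[v_pv_p'+\frac{pv_p}{\phi'}\Big]-\int\frac{p^2}{\phi'^2}dx=\Big[\frac{\phi'v_p'^2}{\phi''}-\frac{p^2}{\phi'\phi''}\Big]-\int_{-1+\delta}^{1-\delta}\frac{p^2}{R^{3/2}}\,d\xi .
\]
At the two endpoints, $\phi'=\sqrt{2\kappa_\pm\delta}\,(1+O(\delta^{3/4}))$ and $\phi''=\mp\kappa_\pm+O(\delta^{3/4})$. Letting $\delta\to0$ gives \eqref{claimB}.

For $v\in H^1(0,\ell)$, put $\beta(v)=(-\kappa_-v(0),\kappa_+v(\ell))$. If $(p(-1),p(1))=\beta(v)$, then $v-v_p\in H^1_0(0,\ell)$. Expanding $Q$ around $v_p$, we get
\begin{equation}\label{key}
Q(v)+2\int_0^\ell p'v\,dx=\cB(p)+Q(v-v_p).
\end{equation}
Apply this with $v=v_{p_\beta}$ and $p=p_\beta+r(1-\xi^2)$, and differentiate at $r=0$. Since $p_\beta$ is a maximizer, we obtain $\int_0^\ell\xi v_{p_\beta}dx=0$. On the other hand, $\int_0^\ell\phi'dx=2$ and $\int_0^\ell\xi\phi'dx=0$. So there is a unique constant $c$ such that $V_\beta=v_{p_\beta}+c\phi'$ belongs to $Z$. We have $\beta(V_\beta)=\beta$, and \eqref{key} gives $Q(V_\beta)=\cS(\beta)$. Thus
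\[
Z=\{V_\beta:\beta\in\R^2\}\oplus\big(Z\cap H_0^1(0,\ell)\big).
\]
The sum is orthogonal for $Q$, because $\cL V_\beta\in\cP_1$. The form $Q$ is positive definite on the second summand, because $\phi'\notin Z$.
\end{proof}

\begin{lemma}\label{criterion}
If $\kappa\geq\kappa_0:=\max\{\kappa_-(1-\lambda)^2,\ \kappa_+\lambda^2\}$, then $\cS_\kappa$ is positive definite.
\end{lemma}
\begin{proof}
Let $r=\sqrt{\kappa_+/\kappa_-}\;\lambda/(1-\lambda)$, so that $\kappa_0=\kappa_-(1-\lambda)^2\max\{1,r^2\}$. The polynomials $p=(1-\lambda)^2(c_1+c_2r^2)$ realize all boundary values $\beta\in\R^2$. By \eqref{comp} and a change of variable, there is $C>0$ such that
\[
\begin{split}
\cB_\kappa(p)\geq\cB_{\kappa_0}(p)&=-C\,\fp\int_0^\infty\frac{(c_1+c_2r^2)^2}{r^{3/2}\max\{1,r^3\}}\,dr\\
&=C\Big(\frac{12}7(c_1^2+c_2^2)-\frac83c_1c_2\Big).
\end{split}
\]
The last form is positive definite, since $\frac{12}{7}>\frac43$.
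\end{proof}

We can now determine the signature of $\cS$ for every wave.

\begin{theorem}\label{signature}
The form $\cS$ is positive definite if $z=0$ or $z\geq z_c$. There is an analytic function $z_*$ on $(0,1)$, with $z_h<z_*<z_c$, such that for $z>0$ the eigenvalues $\sigma_1\leq\sigma_2$ of $\cS$ satisfy
\[
\sigma_2>0,\qquad\operatorname{sign}\sigma_1=\operatorname{sign}\big(z-z_*(\gamma)\big).
\]
\end{theorem}
\begin{proof}
\noindent{\bf Step 1: the case $z=0$.} Here $R=B(1-\xi^2)-h(\xi)$ with $B=\kappa(0)>0$. Let $q=R-\xi R'/2=B+\xi^2$. Then $(\xi R^{-1/2})'=qR^{-3/2}$, and an integration by parts gives
\[
\cB(p)=\int_{-1}^1\xi\Big(\frac{p^2}{q}\Big)'R^{-1/2}d\xi .
\]
Consequently
\[
\cB(q)=\int_{-1}^12\xi^2R^{-1/2}d\xi>0,\qquad\cB(\xi)=\int_{-1}^1\frac{2B\xi^2}{q^2}R^{-1/2}d\xi>0 .
\]
By parity, $q$ and $\xi$ are orthogonal for $\cB$. Their boundary values span $\R^2$, so $\cS$ is positive definite.

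\medskip
\noindent{\bf Step 2: the case $z\geq z_c$.} By Lemma \ref{lower},
\[
\kappa_{\gamma,z}\geq\gamma+(1-\gamma)\lambda^2\geq\max\{\gamma,\lambda^2\}.
\]
Thus Lemma \ref{criterion} applies.

\medskip
In the remaining steps we fix $\gamma$, write $z_h=z_h(\gamma)$, and let $z\in(z_h,z_c]$. The forms associated with $\kappa_{\gamma,z}$ are denoted by $\cB_z$ and $\cS_z$.

\medskip
\noindent{\bf Step 3: monotonicity.} The values of $\kappa_{\gamma,z}$ at $\xi=\pm1$ do not depend on $z$. By \eqref{comp}, Lemma \ref{nested} and Fatou's lemma, for $p\neq0$,
\[
\partial_z\cB_z(p)\geq\frac32(1-\gamma)\int_{-1}^1\frac{p^2\,\partial_zK_z}{(1-\xi^2)^{3/2}\kappa_{\gamma,z}^{5/2}}\,d\xi>0 .
\]
Since $\partial_z\cS_z(\beta)=(\partial_z\cB_z)(p_\beta)$, the form $\partial_z\cS_z$ is positive definite.

\medskip
\noindent{\bf Step 4: a negative direction near $z_h$.} Let $R_h=(1-\xi^2)\kappa_{\gamma,z_h}\geq0$, viewed as a function of $s=z_h+\xi$. It is a positive multiple of $-h$ plus a polynomial of degree at most two. So $R_h''$ is positive on some interval $(-s_2,s_2)$ and negative outside its closure. Hence $R_h'$ has at most three zeros, and if it has three, the middle one lies in $(-s_2,s_2)$.

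By Corollary \ref{region} and Rolle's theorem, $R_h$ has exactly one interior zero $s_0=z_h+\xi_0$, and $|s_0|<s_2$. We cannot have $s_0=0$: in that case $R_h=c\,s^2(c'-\log s^2)$, whose two nonzero roots are opposite, and this would force $z_h=0$. Therefore $R_h$ is comparable to $(\xi-\xi_0)^2$ near $\xi_0$.

We define $\cB_{z_h}(p)\in[-\infty,\infty)$ by \eqref{B}. By \eqref{comp} and monotone convergence, $\cB_z(p)$ decreases to $\cB_{z_h}(p)$ as $z\downarrow z_h$. If $p\in\cP_1\setminus\{0\}$, then $p^2|\xi-\xi_0|^{-3}$ is not integrable, and so $\cB_{z_h}(p)=-\infty$. By compactness of the unit circle of $\cP_1$, the form $\cB_z$ is negative definite on $\cP_1$ for $z$ close to $z_h$. Its Morse index is then at least two, so $\cS_z$ has a negative eigenvalue.

\medskip
\noindent{\bf Step 5: a positive direction.} We show that $\cB_{z_h}((\xi-\xi_0)^2)>0$. By Step 3, this gives $\sigma_2>0$ for all $z\in(z_h,z_c]$.

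Split the integral at $s_0$, and consider either one of the two intervals. Parametrize it by $s=c(z'+\xi')$, with $|\xi'|\leq1$ and $c\neq0$, in such a way that $\xi'=-1$ corresponds to $s_0$. Since $h(cs)-c^2h(s)$ is a quadratic polynomial and $s_0$ is a double zero, $R_h$ is a positive multiple of
\[
(1-\xi'^2)\big(k_{z'}(\xi')-k_{z'}(-1)\big)
\]
on this interval. The zero at $\xi'=1$ is simple, so $\eta(z')>0$ and $z'>0$. Since $R_h\geq0$, we have $K_{z'}\geq0$. Lemma \ref{lower} then shows that $z'\geq z_c$ and that $K_{z'}>\lambda^2$, where now $\lambda=(1+\xi')/2$. The contribution of the interval is thus a positive multiple of
\[
-\fp\int_0^1\frac{\lambda^4\,d\lambda}{\big(\lambda(1-\lambda)K_{z'}\big)^{3/2}}>-\fp\int_0^1\frac{d\lambda}{\lambda^{1/2}(1-\lambda)^{3/2}}=0 .
\]
The last equality is seen from the primitive $2\sqrt{\lambda/(1-\lambda)}$.

\medskip
\noindent{\bf Step 6: conclusion.} The smallest eigenvalue of $\cS_z$ is strictly increasing on $(z_h,z_c]$, negative near $z_h$, and positive at $z_c$. It has a unique zero $z_*(\gamma)$. At this point the eigenvalue is simple by Step 5, and its derivative in $z$ is positive by Step 3. Lemma \ref{regular} and the Implicit Function Theorem show that $z_*$ is analytic.
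\end{proof}

\section{Stability and Instability of the Periodic Waves}

For $u\in X$ we set
\[
\rho(u)=\inf_{\alpha\in\R}\|u-\phi(\cdot+\alpha)\|_X,\qquad d(u)=\inf_{\alpha\in\R}\|u-\phi(\cdot+\alpha)\|_\infty .
\]

\begin{definition}
The wave $\phi$ is orbitally stable if for every $\ve>0$ there is $\delta>0$ such that all energy solutions with $\|u_0-\phi\|_X<\delta$ satisfy $\rho(u(t))<\ve$ for all $t\in\R$.

It is orbitally unstable if there are $\ve_0>0$ and data $u_0$, arbitrarily close to $\phi$ in $X$, such that every energy solution with datum $u_0$ satisfies $d(u(t))\geq\ve_0$ for some $t>0$.
\end{definition}

Since $d\leq C\rho$ and energy solutions exist, the two properties exclude each other. Both are invariant under translations and under \eqref{sym}. It is therefore enough to consider the waves $\phi_{z,L}$ with $z\geq0$. Define
\[
\cU=\{\phi_{z,L}:\ 0<z<z_*(\gamma)\},\qquad\Gamma=\{\phi_{z,L}:\ 0<z=z_*(\gamma)\}.
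\]

\begin{theorem}\label{main}
Let $\phi=\phi_{z,L}$, where $z\geq0$ and $L>0$.
\begin{itemize}
\item[(i)] If $\phi\notin\cU\cup\Gamma$, then $\phi$ is orbitally stable. More precisely, $\sup_t\rho(u(t))\leq C\|u_0-\phi\|_X$ for all energy solutions with $u_0$ close to $\phi$.
\item[(ii)] If $\phi\in\cU$, then $\phi$ is orbitally unstable.
\item[(iii)] Let $\phi\in\Gamma$. If $\phi_{z',L}\in\cU$ for values of $z'$ arbitrarily close to $z$, then $\phi$ is orbitally unstable. Otherwise, it is orbitally stable.
\end{itemize}
\end{theorem}

Two facts will be used throughout the proof. First, suppose that $\langle\cL w,w\rangle>0$ for all nonzero $w\in X$ orthogonal to $g_1,\dots,g_k\in L^2_{per}$. Then
\begin{equation}\label{coerc}
\langle\cL w,w\rangle\geq c\|w\|_X^2-C\sum_j\langle w,g_j\rangle^2,\qquad w\in X .
\end{equation}
This follows by the usual compactness argument, since $\langle\cL w,w\rangle-\|w\|_X^2$ is weakly continuous.

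Second, let $u$ be an energy solution. For $Y\in H^2_{per}$, the function $(t,\alpha)\mapsto\langle u(t),Y(\cdot-\alpha)\rangle$ is $C^1$, by the equation and the weak continuity of $u$ in $X$. Recall that $\phi'\in H^2_{per}$. On any time interval where $d(u(t))<\ve_0$, with $\ve_0$ small, the Implicit Function Theorem thus gives a $C^1$ function $\alpha(t)$ such that
\[
w(t)=u(\cdot+\alpha(t),t)-\phi
\]
satisfies $\langle w,\phi'\rangle=0$ and $\|w\|_\infty\leq Cd(u(t))$. For $Y\in H^2_{per}$ we then have
\begin{equation}\label{evol}
\frac d{dt}\langle w,Y\rangle=-\langle\cL w-N(w),Y'\rangle-(\dot\alpha-\omega)\langle\phi+w,Y'\rangle .
\end{equation}
The choice $Y=\phi'$ shows that $|\dot\alpha-\omega|\leq C\|w\|_X$. By Proposition \ref{exist},
\begin{equation}\label{constraints}
\langle w,1\rangle=M(u_0)-M(\phi),\qquad\langle w,\phi\rangle=F(u_0)-F(\phi)-\tfrac12\|w\|^2 .
\end{equation}

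\subsection{First case: $\phi\notin\cU\cup\Gamma$}

By Theorems \ref{reduction} and \ref{signature}, estimate \eqref{coerc} holds with the functions $1,\phi,\phi'$. Take $\ve_0$ small. As long as $d(u(t))<\ve_0$, Lemma \ref{taylor} and \eqref{constraints} give
\[
c\|w(t)\|_X^2\leq H(u(t))-H(\phi)+C\|u_0-\phi\|_X^2 .
\]
Moreover, $H(u(t))\leq H(u_0)\leq H(\phi)+C\|u_0-\phi\|_X^2$. Hence $\rho(u(t))\leq C\|u_0-\phi\|_X$. The function $t\mapsto d(u(t))$ is continuous and $d\leq C\rho$, so $d(u(t))$ never reaches $\ve_0$ if $u_0$ is close to $\phi$. This proves (i).

\subsection{Second case: $\phi\in\cU$}

Now the form $\langle\cL v,v\rangle$ has Morse index one on $\Upsilon$, and its kernel there is $\R\phi'$. Let $y$ minimize it in $\Upsilon$ subject to $\|y\|=1$. Then
\[
\cL y=-\nu y+c_1+c_2\phi,\qquad\nu>0,
\]
and \eqref{coerc} holds with the functions $1,\phi,\phi',y$. Denoting mean values by a bar, we take
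\[
u_0=\bar\phi+\Big(1-\frac{\delta^2}{\|\phi-\bar\phi\|^2}\Big)^{1/2}(\phi-\bar\phi)+\delta y .
\]
This function has the same values of $M$ and $F$ as $\phi$. By Lemma \ref{taylor}, $e_1:=E(\phi)-E(u_0)=\nu\delta^2/2+o(\delta^2)$ is positive for small $\delta\neq0$.

Fix $\ve_0$ small, independently of $\delta$. Suppose that some energy solution with datum $u_0$ satisfies $d(u(t))<\ve_0$ for all $t\geq0$. From $H(\phi+w)-H(\phi)\leq-e_1$, Lemma \ref{taylor}, \eqref{coerc} and \eqref{constraints}, we get
\begin{equation}\label{cone}
c\|w\|_X^2+e_1\leq C\langle w,y\rangle^2 .
\end{equation}
In particular, the continuous function $\langle w,y\rangle$ keeps one sign and stays away from zero. Let $Y\in H^2_{per}$ be a primitive of $y$. Since $\langle\phi,y\rangle=0$, formula \eqref{evol} yields
\[
\Big|\frac d{dt}\langle w,Y\rangle-\nu\langle w,y\rangle\Big|\leq C\big(\ve_0+\vartheta(C\ve_0)\big)\|w\|_X\leq\frac\nu2|\langle w,y\rangle| ,
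\]
where \eqref{cone} was used in the last step. Thus $|\langle w,Y\rangle|\to\infty$, which contradicts $\|w\|_\infty\leq C\ve_0$. This proves (ii).

\subsection{Third case: $\phi\in\Gamma$}

Here $0<z<1$. For $0<z+\zeta<1$, let $\psi_\zeta$ be the positive multiple of $\phi_{z+\zeta,L}$ such that $F(\psi_\zeta)=F(\phi)$. Let $\omega(\zeta)$, $A(\zeta)$, $H_\zeta$, $\cL_\zeta$, $N_\zeta$ and $\Upsilon_\zeta$ be the objects associated with this wave. Put
\[
\chi_\zeta=\partial_\zeta\psi_\zeta,\qquad\Delta(\zeta)=M(\psi_\zeta)-M(\phi).
\]
By Lemma \ref{regular}, the functions $\omega$, $A$ and $\Delta$ are analytic, and $\zeta\mapsto\chi_\zeta$ is $C^1$ with values in $L^2_{per}$. Lemma \ref{taylor} allows us to differentiate \eqref{trav} in $\zeta$. We find that $\chi_\zeta$ is an even function in $H^2_{per}$ and that
\begin{equation}\label{chi}
\cL_\zeta\chi_\zeta=-A'-\omega'\psi_\zeta,\qquad\langle\chi_\zeta,\psi_\zeta\rangle=0,\qquad\langle\chi_\zeta,1\rangle=\Delta' .
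\end{equation}
The ratio $\psi_\zeta(0)/\psi_\zeta(\ell)$ has a nonzero derivative. Hence the vectors $(\chi_\zeta(0),\chi_\zeta(\ell))$ and $(\psi_\zeta(0),\psi_\zeta(\ell))$ are linearly independent.

\medskip
\noindent{\bf Step 1: $\Delta'(0)=0$, $\Delta\not\equiv0$ and $A'(0)\neq0$.}
By Theorems \ref{reduction} and \ref{signature}, there is an even $v\in\Upsilon\setminus\{0\}$ with $\cL v\in\operatorname{span}\{1,\phi\}$. Choose $c_1$ and $c_2$ so that $\tilde v=v-c_1\phi-c_2\chi_0$ vanishes at $0$ and $\ell$. Since $\cL\phi=-A-2\phi$, we have $\cL\tilde v\in\operatorname{span}\{1,\phi\}$. As in \eqref{wronski}, the function $\phi'\tilde v'-\phi''\tilde v$ belongs to $\cP_2$. It vanishes at $\xi=\pm1$, so $(\tilde v/\phi')'=c_3/\kappa$ for some constant $c_3$. But $\tilde v'$ vanishes at $0$ and $\ell$ by evenness, so $\tilde v/\phi'$ tends to zero at both ends. Hence $c_3=0$ and $\tilde v=0$. From $\langle v,\phi\rangle=0$ we get $c_1=0$. Thus $\chi_0$ is a multiple of $v$, and $\Delta'(0)=0$.

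Conversely, if $\Delta'(\zeta)=0$, then \eqref{chi} and Theorem \ref{reduction} show that the form $\cS$ of $\psi_\zeta$ is degenerate. This does not happen for $z+\zeta\geq z_c$, so $\Delta\not\equiv0$.

Finally, $\langle\cL\chi_0,\phi\rangle=\langle\chi_0,\cL\phi\rangle=0$, which means that $A'(0)M(\phi)+2\omega'(0)F(\phi)=0$. If $A'(0)$ were zero, we would have $\cL\chi_0=0$. The Wronskian of $\chi_0$ and $\phi'$ would be a nonzero constant, and $\chi_0/\phi'$ would be strictly monotone on $(0,\ell)$. Then $\chi_0\,(\phi-\phi(x_0))$ would have one sign for a suitable $x_0\in[0,\ell]$. This contradicts $\chi_0\in\Upsilon$.

We conclude that $\Delta$ vanishes at $0$ to a finite order $n\geq2$, and that
\begin{equation}\label{e}
e(\zeta):=H_\zeta(\psi_\zeta)-H_\zeta(\phi)=\int_0^\zeta A'\Delta\,d\zeta'=e_0\zeta^{n+1}(1+O(\zeta))
\end{equation}
with $e_0\neq0$. Note that $\Delta^2=o(|\zeta|^{n+1})$.

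\medskip
\noindent{\bf Step 2: the neighboring waves.}
Estimate \eqref{coerc} holds with the functions $1,\phi,\phi',\chi_0$. The zeros of $\phi$ are simple, so $\log\psi_\zeta^2\to\log\phi^2$ in $L^1$ as $\zeta\to0$. Therefore, for small $\zeta$ and for $w$ orthogonal to $\phi'$ and $\chi_0$,
\begin{equation}\label{coerc2}
\langle\cL_\zeta w,w\rangle\geq c\|w\|_X^2-C\big(\langle w,1\rangle^2+\langle w,\psi_\zeta\rangle^2\big).
\end{equation}
Let $g_\zeta\in\operatorname{span}\{1,\psi_\zeta\}$ satisfy $\langle g_\zeta,1\rangle=1$ and $\langle g_\zeta,\psi_\zeta\rangle=0$. Set $y_\zeta=\chi_\zeta-\Delta'g_\zeta\in\Upsilon_\zeta$. By \eqref{chi}, for $v\in\Upsilon_\zeta$,
\[
\langle\cL_\zeta y_\zeta,y_\zeta\rangle=A'\Delta'+O(\Delta'^2),\qquad|\langle\cL_\zeta y_\zeta,v\rangle|\leq C|\Delta'|\,\|v\|_X .
\]
Let $\zeta\neq0$ be small. If $A'\Delta'<0$, then $y_\zeta$ is a negative direction, so $\phi_{z+\zeta,L}\in\cU$. If $A'\Delta'>0$, these estimates and \eqref{coerc2} show that the form is positive definite on the even functions in $\Upsilon_\zeta$, so $\phi_{z+\zeta,L}\notin\cU$. Now $A'\Delta'\sim n(n+1)e_0\zeta^{n-1}$. We must therefore prove that $\phi$ is stable if $n$ is odd and $e_0>0$, and that it is unstable in all other cases.

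\medskip
\noindent{\bf Step 3: stability.}
While $d(u(t))<\ve_0$, the Implicit Function Theorem gives $C^1$ functions $\alpha(t)$ and $\zeta(t)$ such that
\[
w(t)=u(\cdot+\alpha(t),t)-\psi_{\zeta(t)}
\]
is orthogonal to $\phi'$ and $\chi_0$, and $\|w\|_\infty+|\zeta|\leq Cd(u(t))$. In place of \eqref{constraints} we have
\begin{equation}\label{constraints2}
\begin{split}
\langle w,1\rangle&=M(u_0)-M(\phi)-\Delta(\zeta),\\
\langle w,\psi_\zeta\rangle&=F(u_0)-F(\phi)-\tfrac12\|w\|^2 .
\end{split}
\end{equation}
By \eqref{e}, $H_\zeta(u)-H_\zeta(\psi_\zeta)=H_\zeta(u)-H_\zeta(\phi)-e(\zeta)$. Combining this with Lemma \ref{taylor}, \eqref{coerc2} and the energy inequality, we obtain
\begin{equation}\label{energy3}
\begin{split}
c\|w\|_X^2+e(\zeta)-C\Delta(\zeta)^2\leq{}&E(u_0)-E(\phi)+C|M(u_0)-M(\phi)|\\
&+C|F(u_0)-F(\phi)| .
\end{split}
\end{equation}
If $n$ is odd and $e_0>0$, it follows that $\|w\|_X^2+|\zeta|^{n+1}\leq C\|u_0-\phi\|_X$. The continuity argument of the first case then proves stability.

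\medskip
\noindent{\bf Step 4: instability.}
In the other cases there are arbitrarily small $\zeta_1$ with $e(\zeta_1)<0$. Take $u_0=\bar\phi+c_1(\psi_{\zeta_1}-\bar\psi_{\zeta_1})$, where $c_1>0$ is chosen so that $F(u_0)=F(\phi)$. Then $M(u_0)=M(\phi)$ and $\|u_0-\psi_{\zeta_1}\|_X\leq C|\Delta(\zeta_1)|$. Hence
\[
e_1:=E(\phi)-E(u_0)=-e(\zeta_1)+O(\Delta(\zeta_1)^2)>0 .
\]
Suppose that some energy solution with datum $u_0$ satisfies $d(u(t))<\ve_0$ for all $t\geq0$. By \eqref{energy3},
\begin{equation}\label{cone2}
c\|w\|_X^2+e_1\leq C|\zeta|^{n+1}.
\end{equation}
So $\zeta(t)$ keeps one sign and stays away from zero. For fixed $Y\in H^2_{per}$, formula \eqref{evol} becomes
\[
\frac d{dt}\langle w,Y\rangle=-\langle\cL_\zeta w-N_\zeta(w),Y'\rangle-(\dot\alpha-\omega(\zeta))\langle\psi_\zeta+w,Y'\rangle-\dot\zeta\langle\chi_\zeta,Y\rangle .
\]
The choices $Y=\phi'$ and $Y=\chi_0$ give $|\dot\alpha-\omega(\zeta)|+|\dot\zeta|\leq C\|w\|_X$.

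Let $Y_\zeta\in H^2_{per}$ be the odd primitive of $y_\zeta$. The map $\zeta\mapsto Y_\zeta$ is $C^1$ with values in $L^2_{per}$, and $w$ is continuous in $L^2_{per}$. We may thus differentiate $J(t)=\langle w,Y_{\zeta(t)}\rangle$ by the product rule. Since $\langle\chi_\zeta,Y_\zeta\rangle=0$ by parity, and $\langle\psi_\zeta,y_\zeta\rangle=0$, we get
\[
\dot J=-\langle\cL_\zeta w,y_\zeta\rangle+\langle N_\zeta(w),y_\zeta\rangle+O(\|w\|_X^2).
\]
Fix $\theta$ with $\frac{n-1}{n+1}<\theta<1$. By \eqref{chi}, \eqref{constraints2} and Lemma \ref{taylor},
\[
\dot J=-A'(\zeta)\Delta(\zeta)+O\big(|\Delta'(\zeta)|\,\|w\|_X+\|w\|_X^{1+\theta}\big).
\]
In view of \eqref{cone2}, the error is bounded by
\[
C|\zeta|^{n-1+(n+1)/2}+C|\zeta|^{(n+1)(1+\theta)/2}=o(|\zeta|^n),
\]
whereas $A'\Delta\sim(n+1)e_0\zeta^n$. If $\ve_0$ is small, independently of $\zeta_1$, then $\dot J$ keeps one sign and stays away from zero. This is impossible, because $J$ is bounded. The proof of Theorem \ref{main} is complete.\qed

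\subsection{Consequences}

\begin{corollary}\label{corz}
Let $z\geq0$. The waves $\phi_{z,L}$ are orbitally stable for all $L>0$ if and only if $z=0$ or $z\geq z_c$. If $0<z<z_c$, they are orbitally unstable for all large $L$. In particular, every wave that does not change sign, and every wave with $A=0$, is orbitally stable.
\end{corollary}
\begin{proof}
Stability for $z=0$ and for $z\geq z_c$ is contained in Theorem \ref{main}(i). Let $0<z<z_c$. As $L\to\infty$, the number $\gamma$ decreases to the value $\gamma_0$ for which $z_h(\gamma_0)=z$. Since $z_*(\gamma_0)>z$ and $z_*$ is continuous, $\phi_{z,L}\in\cU$ for large $L$.

A wave that does not change sign has $z\geq1$. If $A=0$, then $R$ is even, so a sign-changing wave has $z=0$.
\end{proof}

\begin{corollary}\label{corL}
There is $L_c\in(0,\infty)$ such that all waves of minimal period $L$ are orbitally stable if and only if $L\leq L_c$. The stable waves on $\Gamma$ form a nonempty discrete subset of $\Gamma$.
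\end{corollary}
\begin{proof}
We identify waves with pairs $(z,L)$. By Theorem \ref{signature} and Lemma \ref{regular}, $\cU\cup\Gamma$ is a closed subset of $[0,z_c]\times(0,\infty)$. The functions $k_z$, $0\leq z\leq z_c$, are bounded in $C^1([-1,1])$. If $L$ is small, then $-\omega$ is large, and so $|\partial_\lambda\log\kappa|\leq2$, uniformly in $z$. This gives $\kappa\geq\kappa_-e^{-2\lambda}\geq\kappa_-(1-\lambda)^2$ and, in the same way, $\kappa\geq\kappa_+\lambda^2$. By Lemma \ref{criterion}, such waves are not in $\cU\cup\Gamma$. Hence $L$ attains a positive minimum $L_c$ on $\cU\cup\Gamma$.

The set $\cU$ is open and connected, and its closure contains $\Gamma$. The period is unbounded on it by Corollary \ref{corz}. So the periods of the waves in $\cU$ fill the interval $(L_c,\infty)$, and the minimum is attained on $\Gamma$. By Theorem \ref{main}, all waves with $L\leq L_c$ are stable, including those on $\Gamma$, and there are unstable waves of every larger period.

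Along $\Gamma$, the period is an analytic function of $\gamma\in(0,1)$. It is not constant, because for fixed $L$ the number $\gamma$ is bounded away from zero on $0\leq z\leq z_c$. Its critical points therefore form a discrete set. At any other point, $\Gamma$ crosses the line $L=\mbox{const}$ transversally. This line then enters $\cU$, and the wave is unstable by Theorem \ref{main}(iii).
\end{proof}

\begin{remark}
The hypothesis $\det\mathcal D\neq0$ of \cite{npc} always holds in the setting of that paper. There, $\mathcal D$ is the Jacobian matrix of $(F,M)$ with respect to $(A,\omega)$ along a smooth family $\psi_{(\omega,A)}$ of even waves with fixed period and without zeros. If $\mathcal D$ were singular, some nontrivial combination $v=c_1\partial_A\psi+c_2\partial_\omega\psi$ would belong to $\Upsilon$. Since $\cL v=-c_1-c_2\psi$, we would have $v\neq0$ and $\langle\cL v,v\rangle=0$. This contradicts Theorems \ref{reduction} and \ref{signature}.
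\end{remark}

\end{document}
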